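\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ch}{\mathcal{C}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\VG}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\barr}{\mathcal{S}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\WH}{WH}
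\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Det}{det}

\title[An elementary approach to Eulerian representations]{An elementary approach to the Eulerian representations of coincidental reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E10, 20F55, 52C35, 55R80}
\keywords{Eulerian idempotents, Varchenko--Gelfand ring, Whitney homology, Tits algebra, flags}

\begin{document}

\begin{abstract}
Brauner showed that the Eulerian representations of a coincidental reflection group can be described in six ways, involving the Varchenko--Gelfand ring, thickened hyperplane complements, Whitney homology and the descent algebra. Her proof combines several substantial theorems on equivariant topology and on the Tits algebra. We give a short proof that needs none of them. Three of the descriptions are matched by one dimension count, and the other three give the same left ideal because a certain subalgebra of the Tits algebra is a product of copies of $\R$. The action of a face on a Heaviside function joins the two halves.
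\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the decomposition of the regular representation of a finite real reflection group $W$ by its Eulerian idempotents.

Let $W$ act essentially on $V=\R^r$, with reflection arrangement $\A$, lattice of flats $\lat$, Coxeter generators $S$ and exponents $e_1\le\dots\le e_r$. An irreducible $W$ is \emph{coincidental} if $e_i=1+(i-1)g$ for some $g$. The coincidental groups are $S_n$, $B_n$, $H_3$ and $I_2(m)$, with $g=1,2,4$ and $m-2$ respectively. A recursion of Saliola \cite{Sal}, recalled in Section~\ref{sec:idem}, produces the \emph{Eulerian idempotents} $\fe_0,\dots,\fe_r$ in the Tits algebra of $\A$. Bidigare's map $\varphi$ carries them into $\R W$, and the left ideals $\R W\varphi(\fe_k)$ are the \emph{Eulerian representations}.

\subsection*{Motivating story: Brauner's theorem}
For $W=S_n$, character formulas of Hanlon \cite{Han} and of Sundaram and Welker \cite{SW} identify the Eulerian representations with the cohomology groups of the space of $n$ distinct labeled points in $\R^d$, for odd $d\ge3$. In \cite{Bra}, Brauner placed this fact in a statement about all coincidental groups. It involves the following objects. (All homology and cohomology is taken over $\R$.)
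\begin{itemize}
\item The \emph{associated graded Varchenko--Gelfand ring} $\VG=\bigoplus_k\VG^k$ (Definition~\ref{def:vg}).
\item The \emph{thickened complement} $\M^d_\A:=(V\otimes\R^d)\setminus\bigcup_{H\in\A}(H\otimes\R^d)$.
\item For a flat $X$ with set-wise stabilizer $N_X$, the top homology $\WH_X:=\tilde H_{\codim X-2}(V,X)$ of the open interval $(V,X)$ in $\lat$, with the convention $\WH_V=\R$, and
\[\WH_{[X]}:=\Ind_{N_X}^W\big(\WH_X\otimes\Det_{V/X}\big).\]
\item The \emph{Barr element}
\[\barr:=\sum_{s\in S}\ \sum_{w:\,\Des(w)\subseteq\{s\}}w,\]
acting on $\R W$ by right multiplication. Here $\Des(w)$ consists of the $s\in S$ for which $ws$ is shorter than $w$, and we put $\des(w):=|\Des(w)|$.
\item The elements $E_0,\dots,E_r\in\R W$ defined by
\[\sum_{k=0}^r t^kE_k:=\sum_{w\in W}\beta_{W,\des(w)}(t)\,w,\qquad
\beta_{W,\ell}(t):=\frac1{|W|}\prod_{i=1}^{\ell}(t-e_i)\prod_{i=1}^{r-\ell}(t+e_i).\]
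\end{itemize}
Our aim is a simpler proof of her main theorem.

\begin{theorem}[Brauner; see Theorem~\ref{thm:final}]\label{thm:main}
Let $W$ be coincidental of rank $r$. Then the $E_k$ are idempotents, and $\barr$ is diagonalizable with eigenvalues $\sigma_0<\dots<\sigma_r$, where $\sigma_k$ is the number of one-dimensional faces in any $k$-dimensional flat. For $0\le k\le r$, the following $W$-representations are isomorphic:
\begin{enumerate}
\item $\VG^k$;
\item $H^{k(d-1)}(\M^d_\A)$, for any odd $d\ge3$;
\item $\bigoplus\WH_{[X]}$, summed over the orbits $[X]\in\lat/W$ with $\codim X=k$;
\item the $\sigma_{r-k}$-eigenspace of $\barr$ on $\R W$;
\item $\R W\varphi(\fe_{r-k})$;
\item $\R WE_{r-k}$.
\end{enumerate}
\end{theorem}

The proof in \cite{Bra} moves down this list and imports a different theory at each step. It passes from (1) to (2) by a theorem of Moseley \cite{Mos}, whose proof uses localization in equivariant cohomology and results of \cite{Cor,dLS}. It reaches (3) by the equivariant Goresky--MacPherson formula \cite{SW}, and (4) by the spectral theory of chamber walks \cite{BHR,BD} in the equivariant form of Reiner, Saliola and Welker \cite{RSW}. For (5) and (6) it uses the theory of eigensections and a generating function of Aguiar and Mahajan \cite[Ch.~12]{AM}. Some of these theories have since been extended \cite{DPW,CS}, but we know of no earlier proof of Theorem~\ref{thm:main} that does without them.

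\subsection*{Methods}
We use none of the results just listed. The proof has three steps.
\begin{itemize}
\item \emph{A dimension count gives $(1)\cong(2)\cong(3)$.} Each of these spaces receives an equivariant map from one polynomial ring. We show that the three maps are onto and have the same kernel, a statement in which the group plays no part.
\item \emph{A triangular matrix gives $(4)=(5)=(6)$.} Let $f_j$ be the sum of the $j$-dimensional faces. The span of the $f_j$ is an algebra isomorphic to $\R^{r+1}$, so identities in it can be checked one coordinate at a time.
\item \emph{A substitution gives $(1)\cong(5)$.} A face either fixes a Heaviside function or turns it into a constant. Hence $\fe_{r-k}$ acts on $\VG$ as the projection onto $\VG^k$.
\end{itemize}
We assume only textbook material: basic algebraic topology up to Poincar\'e duality, Maschke's theorem, the list of coincidental groups, and the facts on reflection groups stated in Section~\ref{sec:refl}.

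\subsection*{Relation to earlier work}
Most of the ingredients have ancestors, although we prove each one in the form we need. The closest work is that of Denham \cite{Den}, who showed that the Tits algebra preserves the filtration dual to the Heaviside filtration and used this to construct eigenvectors of chamber walks. Our third step is the transposed form of his observation.

In the first step, the cycles $\rho(x)$ and the arguments with no-broken-circuit sets are adapted from Orlik--Solomon \cite{OS}, Bj\"orner \cite{Bjo}, Schechtman--Varchenko \cite{SV} and Cordovil \cite{Cor}. Our products of spheres are the flag cochains of Varchenko and Gelfand \cite{VG} when $d=1$, and for larger $d$ they are modeled on the ``planetary systems'' in configuration spaces \cite{Coh,Sin}.

In the second step, the span of the $f_j$ appears in Mahajan's work on riffle shuffles \cite{Mah}, and the idea of exploiting the symmetry of the restrictions of $\A$ comes from \cite{AM}. The face weights in Proposition~\ref{prop:idem}(c) and the computation of their characters are due to Fulman \cite{Ful}.

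Our contribution is the way these pieces are put together, in particular the treatment of all odd $d\ge1$ by a single count that makes equivariant topology unnecessary.

\subsection*{Outline}
Section~\ref{sec:arr} sets up the Tits algebra. Section~\ref{sec:top} carries out the dimension count. Section~\ref{sec:coin} contains the other two steps and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:all} records what the argument gives for other reflection groups, and Section~\ref{sec:future} poses a question.

\section{Real hyperplane arrangements}\label{sec:arr}

\subsection{The Tits algebra}
Let $\A$ be a finite set of linear hyperplanes in the Euclidean space $V=\R^r$, with intersection $\{0\}$. Let $\Phi$ be the set of their unit normals, two for each hyperplane, and write $H_\alpha:=\alpha^\perp$. A \emph{flat} is an intersection of hyperplanes of $\A$; this includes $V$. The flats, ordered by reverse inclusion, form the lattice $\lat$, with M\"obius function $\mu$. The \emph{restriction} $\A^X$ is the arrangement $\{H\cap X:H\in\A,\ H\not\supseteq X\}$ in the flat $X$. Its characteristic polynomial is $\chi(\A^X):=\sum_{Y\subseteq X}\mu(X,Y)t^{\dim Y}$, so M\"obius inversion gives
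\begin{equation}\label{eq:mobius}
\sum_{Y\subseteq X}\chi(\A^Y)=t^{\dim X}.
\end{equation}

Two points $v\in V$ lie in the same \emph{face} if they give the same sign to $\langle\alpha,v\rangle$ for every $\alpha\in\Phi$. We write $F(\alpha)\in\{+,-,0\}$ for this sign on the face $F$. The \emph{support} of $F$ is the flat it spans, and the \emph{chambers} are the faces with support $V$. Let $\F$ and $\ch$ be the sets of faces and chambers. The \emph{Tits product}
\[(FG)(\alpha):=\begin{cases}F(\alpha)&\text{if }F(\alpha)\ne0,\\ G(\alpha)&\text{if }F(\alpha)=0\end{cases}\]
makes $\R\F$ an algebra with unit the face $\{0\}$, and makes $\R\ch$ a left $\R\F$-module.

Two properties are immediate from the definition. First, $FG=F$ whenever $G$ lies in the support of $F$. Second, $FG$ lies in a flat $X$ if and only if both $F$ and $G$ do. By the second property,
\[\lambda_X:\R\F\to\R,\qquad \sum_F a_FF\longmapsto\sum_{F\subseteq X}a_F\]
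is an algebra homomorphism.

\subsection{Reflection arrangements}\label{sec:refl}
Suppose that $\A=\A(W)$ is a reflection arrangement. We use the following standard facts \cite[Ch.~1 and 3]{Hum}, \cite[Ch.~6]{OT}. The group $W$ acts simply transitively on $\ch$. The inward normals $\alpha_s$ $(s\in S)$ to the walls of the fundamental chamber $C_0$ form a basis of $V$, and $s\in\Des(w)$ if and only if $C_0(w\alpha_s)=-$. Finally,
\begin{equation}\label{eq:exp}
|W|=\prod_{i=1}^r(1+e_i),\qquad \chi(\A(W))=\prod_{i=1}^r(t-e_i).
\end{equation}

Identify $\R W$ with $\R\ch$ by $w\mapsto wC_0$. A $W$-invariant element $a\in\R\F$ acts on $\R\ch$ by a map commuting with $W$. That map is therefore right multiplication by a unique $\varphi(a)\in\R W$, namely the element corresponding to $aC_0$. It follows that
\begin{equation}\label{eq:phi}
\varphi(1)=1,\qquad\varphi(ab)=\varphi(b)\varphi(a),\qquad a\,\R\ch=\R W\varphi(a).
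\end{equation}
This is Bidigare's map \cite{Bid}, as presented by Brown \cite{Bro}. We need its values only on
\[f_j:=\sum_{F\in\F:\ \dim F=j}F\qquad(0\le j\le r).\]

\begin{lemma}\label{lem:des}
The coefficient of $w$ in $\varphi(f_j)$ is the number of $j$-element sets $T$ with $\Des(w)\subseteq T\subseteq S$. In particular, $\varphi(f_1)=\barr$.
\end{lemma}
\begin{proof}
We must count the $j$-dimensional faces $F$ with $FC_0=wC_0$, that is, with $(FC_0)(w\alpha_s)=+$ for all $s\in S$. Such a face lies in the closure of the simplicial cone $wC_0$. The faces of this cone correspond to the subsets $T=\{s:F(w\alpha_s)=+\}$ of $S$, with $\dim F=|T|$. For these faces the condition says that $C_0(w\alpha_s)=+$ for all $s\notin T$, which means $\Des(w)\subseteq T$.
\end{proof}

\subsection{Eulerian idempotents}\label{sec:idem}
Let $\fu_X\in\R\F$ be the average of the faces with support $X$; this is the \emph{uniform section}. As in \cite{Sal,Bra}, define
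\begin{equation}\label{eq:rec}
\fe_X:=\fu_X\Big(1-\sum_{Y\supsetneq X}\fe_Y\Big),\qquad \fe_k:=\sum_{\dim X=k}\fe_X.
\end{equation}
We do not assume that these elements are idempotent. The only general property we need is the following lemma of Saliola.

\begin{lemma}\label{lem:sal}
If a face $F$ does not lie in the flat $X$, then $F\fe_X=0$.
\end{lemma}
\begin{proof}
Induct on $\codim X$, the case $X=V$ being vacuous. The element $F\fu_X$ is a combination of faces $G$ whose support $Z$ strictly contains $X$. For such a $G$, the induction hypothesis and the identity $G\fu_Z=G$ give
\[G\Big(1-\sum_{Y\supsetneq X}\fe_Y\Big)=G\Big(1-\sum_{Y\supseteq Z}\fe_Y\Big)
=G\fu_Z\Big(1-\sum_{Y\supsetneq Z}\fe_Y\Big)-G\fe_Z=0.\qedhere\]
\end{proof}

\section{Topology of thickened arrangements}\label{sec:top}

In this section $W$ may be any finite group of isometries preserving $\A$, and $d\ge1$ is odd. Let $R=\bigoplus_kR^k$ be the polynomial ring on degree one variables $x_\alpha$ $(\alpha\in\Phi)$, subject to $x_{-\alpha}=-x_\alpha$, with the action $wx_\alpha=x_{w\alpha}$. Call a monomial $x_{\alpha_1}\cdots x_{\alpha_k}$ \emph{independent} or \emph{dependent} according as the list of vectors $\alpha_1,\dots,\alpha_k$ is.

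\subsection{The Varchenko--Gelfand ring}
A \emph{circuit} is a minimal linearly dependent set of normals to distinct hyperplanes. It is \emph{positive} if it satisfies a linear relation with all coefficients positive. Every circuit becomes positive after negating some of its members.

\begin{definition}\label{def:vg}
Let $\VG:=R/\I$, where the ideal $\I$ is generated by
\[x_\alpha^2\quad(\alpha\in\Phi)\qquad\text{and}\qquad
\sum_{\alpha\in D}\ \prod_{\gamma\in D\setminus\{\alpha\}}x_\gamma\quad(D\text{ a positive circuit}).\]
\end{definition}
Choosing one normal for each hyperplane turns this into the signed presentation used in \cite{Bra}. Multiplying the relation for $D$ by one of its variables gives $\prod_{\alpha\in D}x_\alpha\in\I$. Hence \emph{dependent monomials vanish in $\VG$}.

Let $\omega\in H^{d-1}(\R^d\setminus0)$ be the class with integral $1$ over the unit sphere $\mathbb{S}^{d-1}$. When $d=1$ we take $\omega$ to be half the sign function, and the integral of a function $h$ over $\mathbb{S}^0$ is $h(1)-h(-1)$. Since $d$ is odd, the antipodal map sends $\omega$ to $-\omega$. For $\alpha\in\Phi$, the linear map $v\otimes y\mapsto\langle\alpha,v\rangle y$ restricts to a map $p_\alpha:\M^d_\A\to\R^d\setminus0$. The classes $\omega_\alpha:=p_\alpha^*\omega$ have even degree and satisfy $\omega_{-\alpha}=-\omega_\alpha$ and $w\omega_\alpha=\omega_{w\alpha}$.

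When $d=1$, the ring $P:=H^0(\M^1_\A)$ consists of all functions on $\ch$, and $\omega_\alpha+\frac12$ is the \emph{Heaviside function} of the half-space $\langle\alpha,v\rangle>0$. Let $P_k$ be the span of the products of at most $k$ of the $\omega_\alpha$, with $P_{-1}=0$. This filtration exhausts $P$, since the indicator function of a chamber is a product of Heaviside functions. Put
\[U_d^k:=\begin{cases}P_k/P_{k-1}&\text{if }d=1,\\ H^{k(d-1)}(\M^d_\A)&\text{if }d\ge3,\end{cases}
\qquad U_d:=\bigoplus_kU_d^k.\]
Then $x_\alpha\mapsto\omega_\alpha$ defines an equivariant map of graded rings
\[\theta_d:R\to U_d.\]

\begin{lemma}\label{lem:onto}
The map $\theta_1$ is onto and vanishes on $\I$.
\end{lemma}
\begin{proof}
It is onto by the definition of $P_k$, and $\omega_\alpha^2=\frac14$ lies in $P_0$. The members of a positive circuit $D$ cannot all have the same sign on a chamber, so
\[\prod_{\alpha\in D}(\omega_\alpha+\tfrac12)=0=\prod_{\alpha\in D}(\omega_\alpha-\tfrac12).\]
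The top-degree part of the difference of these two products is the relation for $D$.
\end{proof}

\begin{lemma}\label{lem:bound}
The total dimension of $H^*(\M^d_\A)$ is at most $|\ch|$.
\end{lemma}
\begin{proof}
We induct on $|\A|$, allowing for the moment arrangements with nonzero intersection. Both numbers are $1$ when $\A$ is empty. By Poincar\'e duality the dimension in question equals $b(\A):=\dim H_c^*(\M^d_\A)$. For $H\in\A$, the set $\M^d_\A$ is open in $\M^d_{\A\setminus H}$ with complement $\M^d_{\A^H}$. The long exact sequence of compactly supported cohomology gives
\[b(\A)\le b(\A\setminus H)+b(\A^H).\]
The number of chambers satisfies the same recursion with equality, because each chamber of $\A^H$ cuts one chamber of $\A\setminus H$ in two.
\end{proof}

\subsection{Whitney homology}
A \emph{$k$-flag} is a chain of flats $\xi=(V=X_0\supset X_1\supset\dots\supset X_k)$ with $\codim X_i=i$. Let
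\[K^k:=\bigoplus_{k\text{-flags }\xi}\R\xi\otimes\textstyle\bigwedge^k(X_k^\perp),\]
with the natural action of $W$. For $0<i<k$, let $\partial_i$ be the linear map that deletes $X_i$ from a flag and keeps the second factor. Let $Z^k\subseteq K^k$ be the common kernel of the $\partial_i$.

The flags ending at $X$ are the top simplices of the order complex of $(V,X)$. A combination of them is a cycle exactly when each $\partial_i$ kills it, since different $\partial_i$ omit different codimensions. Moreover $N_X$ acts on the line $\bigwedge^k(X^\perp)$ by $\Det_{V/X}$. Grouping flats into orbits, we obtain
\begin{equation}\label{eq:whitney}
Z^k=\bigoplus_{\codim X=k}\WH_X\otimes{\textstyle\bigwedge^k}(X^\perp)\ \cong\bigoplus_{[X]:\ \codim X=k}\WH_{[X]}.
\end{equation}

For independent $\alpha_1,\dots,\alpha_k\in\Phi$, put $X_i=H_{\alpha_1}\cap\dots\cap H_{\alpha_i}$ and
\[[\alpha_1,\dots,\alpha_k]:=(X_0\supset\dots\supset X_k)\otimes\frac{\alpha_1\wedge\dots\wedge\alpha_k}{\|\alpha_1\wedge\dots\wedge\alpha_k\|}\in K^k.\]
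Define $\rho$ to be zero on dependent monomials, and on independent ones set
\[\rho(x_{\alpha_1}\cdots x_{\alpha_k}):=\sum_{\pi\in S_k}[\alpha_{\pi(1)},\dots,\alpha_{\pi(k)}].\]
The sum is symmetric in the $\alpha_i$ and odd in each of them, so $\rho$ is well defined on $R^k$. Exchanging entries $i$ and $i+1$ of a bracket changes only the flat $X_i$ and the sign of the wedge, so $\partial_i\rho=0$. We thus have an equivariant linear map
\[\rho:R^k\to Z^k.\]

Now number the hyperplanes $1,2,\dots,|\A|$ and identify each with its number. Choose a normal $\alpha$ for each $H$ and write $x_H:=x_\alpha$. For a flat $X\ne V$, let $\min X$ be the least hyperplane containing $X$. Every flag satisfies
\[\min X_1\ge\min X_2\ge\dots\ge\min X_k,\]
and we call it \emph{standard} if all of these inequalities are strict. In that case $H_i:=\min X_i$ does not contain $X_{i-1}$, so $X_i=H_1\cap\dots\cap H_i$, and we put $x_\xi:=x_{H_1}\cdots x_{H_k}$. These are the usual no-broken-circuit monomials.

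\begin{lemma}\label{lem:standard}
As $\xi$ runs over the standard $k$-flags,
\begin{enumerate}
\item[(a)] the monomials $x_\xi$ span $\VG^k$, and
\item[(b)] the cycles $\rho(x_\xi)$ form a basis of $Z^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take an independent monomial $x_{H_1}\cdots x_{H_k}$ with $H_1>\dots>H_k$. If it is not of the form $x_\xi$, then for some $i$ a hyperplane $H<H_i$ contains $H_1\cap\dots\cap H_i$. The normals of $H$ and of some of $H_1,\dots,H_i$ then form a circuit. Its relation rewrites our monomial as a signed sum of monomials in which one of $H_1,\dots,H_i$ is replaced by $H$. This lowers the sum of the numbers of the hyperplanes, so the rewriting terminates.

(b) First, \emph{$\xi$ is the only standard flag occurring in $\rho(x_\xi)$}. The flags that occur are the $k!$ distinct flags $(Y_i)$ obtained by intersecting $H_1,\dots,H_k$ in some order, and all have $Y_k=X_k$. Suppose that $(Y_i)$ is standard and that $Y_i=X_i$ for some $i\ge1$. By independence, $H_1,\dots,H_i$ fill the first $i$ places of the order. Since $H_i=\min Y_i$ does not contain $Y_{i-1}$, it is in place $i$, and so $Y_{i-1}=X_{i-1}$. By descending induction the flag is $\xi$.

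Second, \emph{some standard flag occurs in every nonzero $z\in Z^k$}. Among the flags occurring in $z$, choose one that maximizes $\sum_{i=1}^k\min X_i$. If it is not standard, let $i$ be least with $\min X_i=\min X_{i+1}$, and call this hyperplane $H$. Then $H\not\supseteq X_{i-1}$, so $X_i=X_{i-1}\cap H$. Because $\partial_iz=0$, another flag occurs in $z$ that differs only in having some $Y\ne X_i$ in place of $X_i$. We have $\min Y\ge H$ since $Y\supset X_{i+1}$, and $Y\not\subseteq H$ since $Y\ne X_{i-1}\cap H$. So $\min Y>\min X_i$, contradicting maximality.

By the first claim the $\rho(x_\xi)$ are linearly independent, and we can clear all standard flags from any $z\in Z^k$ by subtracting a combination of them. By the second claim the remainder is zero.
\end{proof}

\subsection{Products of spheres}
We compare $\theta_d$ with $\rho$ by integrating over one cycle for each flag.

\begin{lemma}\label{lem:spheres}
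For every odd $d\ge1$ and every $k$, there is a linear map $\tau:U_d^k\to K^k$ such that $\tau\theta_d=\rho$ on $R^k$.
\end{lemma}
\begin{proof}
Fix a $k$-flag $\xi=(X_i)$. Choose unit vectors $v_i\in X_{i-1}\cap X_i^\perp$ for $1\le i\le k$, and a point $v_{k+1}$ in a face with support $X_k$. Define the \emph{level} of $\alpha\in\Phi$ to be the least $j$ with $X_j\subseteq H_\alpha$, or $k+1$ if there is none. If $\alpha$ has level $j$, then $\langle\alpha,v_i\rangle=0$ for $i>j$, while $\langle\alpha,v_j\rangle\neq0$. Let $\epsilon_\alpha=\pm1$ be the sign of $\langle\alpha,v_j\rangle$.

Fix a unit vector $y_{k+1}\in\R^d$ and a large number $L$, and define
\[T_\xi:(\mathbb{S}^{d-1})^k\to V\otimes\R^d,\qquad(y_1,\dots,y_k)\longmapsto\sum_{i=1}^{k+1}L^i\,v_i\otimes y_i.\]
If $\alpha$ has level $j$, then $p_\alpha T_\xi=\sum_{i\le j}L^i\langle\alpha,v_i\rangle y_i$. For $L$ large, the last term is longer than all the others together. Hence $T_\xi$ takes values in $\M^d_\A$, and shrinking the other terms to zero shows that $p_\alpha T_\xi$ is homotopic to $\epsilon_\alpha y_j$ as a map to $\R^d\setminus0$. Therefore
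\[T_\xi^*\omega_\alpha=\epsilon_\alpha\,y_j^*\omega,\]
where $y_j$ is viewed as the $j$-th projection, or as a constant map if $j=k+1$. A product of these classes has integral zero over $(\mathbb{S}^{d-1})^k$ if one of $y_1,\dots,y_k$ does not appear in it. So for $m\le k$,
\begin{equation}\label{eq:integral}
\int T_\xi^*(\omega_{\alpha_1}\cdots\omega_{\alpha_m})=
\begin{cases}\epsilon_{\alpha_1}\cdots\epsilon_{\alpha_k}&\text{if $m=k$ and the levels are $1,\dots,k$ in some order},\\0&\text{otherwise.}\end{cases}
\end{equation}
Make these choices for every flag, and set
\[\tau(c):=\sum_\xi\Big(\int T_\xi^*c\Big)\ \xi\otimes(v_1\wedge\dots\wedge v_k).\]
When $d=1$ this vanishes on $P_{k-1}$ by \eqref{eq:integral}, so in all cases it is defined on $U_d^k$.

The normals $\alpha_1,\dots,\alpha_k$ have levels $1,\dots,k$, in this order, exactly when they are independent and the flag of $[\alpha_1,\dots,\alpha_k]$ is $\xi$. In that case their matrix in the orthonormal basis $v_1,\dots,v_k$ of $X_k^\perp$ is triangular, and so
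\[[\alpha_1,\dots,\alpha_k]=\epsilon_{\alpha_1}\cdots\epsilon_{\alpha_k}\ \xi\otimes(v_1\wedge\dots\wedge v_k).\]
At most one ordering of the factors of a monomial has this property. Comparing with \eqref{eq:integral}, we see that $\tau\theta_d$ and $\rho$ have the same $\xi$-component on every monomial.
\end{proof}

\subsection{The dimension count}

\begin{theorem}\label{thm:count}
The map $\rho:R\to\bigoplus_kZ^k$ and the maps $\theta_d:R\to U_d$, for odd $d\ge1$, are all onto with kernel $\I$. Hence, for odd $d\ge3$, there are isomorphisms of $W$-representations
\[\VG^k\ \cong\ P_k/P_{k-1}\ \cong\ H^{k(d-1)}(\M^d_\A)\ \cong\bigoplus_{[X]:\ \codim X=k}\WH_{[X]}.\]
\end{theorem}
\begin{proof}
Let $\nu$ be the number of standard flags of all lengths. By Lemmas~\ref{lem:standard}(b) and~\ref{lem:spheres}, the $\nu$ elements $\theta_d(x_\xi)$ are linearly independent. This gives the third inequality in
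\[|\ch|=\dim U_1\le\dim\VG\le\nu\le\dim U_d\le|\ch|.\]
The first is Lemma~\ref{lem:onto}, the second is Lemma~\ref{lem:standard}(a), and the last is Lemma~\ref{lem:bound}. So equality holds throughout.

Equality in the first place gives $\ker\theta_1=\I$. Equality in the third shows that the $\theta_d(x_\xi)$ form a basis of $U_d$, and $\tau$ carries this basis to the basis $\rho(x_\xi)$ of $\bigoplus_kZ^k$. Hence $\theta_d$ and $\rho$ are onto, $\tau$ is injective, and $\ker\theta_d=\ker\rho$ for every odd $d$. The case $d=1$ identifies this common kernel as $\I$. The last assertion follows from \eqref{eq:whitney}, since $\theta_d$ and $\rho$ are equivariant.
\end{proof}

Let $\VG_X\subseteq\VG$ be the span of the independent monomials whose hyperplanes intersect in $X$. These subspaces span $\VG$, and $\rho$ sends $\VG_X$ into the summand of \eqref{eq:whitney} indexed by $X$. Theorem~\ref{thm:count} therefore gives
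\begin{equation}\label{eq:flats}
\VG^k=\bigoplus_{\codim X=k}\VG_X,\qquad\bigoplus_{Y\in[X]}\VG_Y\cong\WH_{[X]}.
\end{equation}

\begin{example}[Braid arrangement]
The arrangement $\A(S_3)$ consists of three lines $H_1<H_2<H_3$ in the plane. The monomials of the standard flags are $1$, $x_{H_1}$, $x_{H_2}$, $x_{H_3}$, $x_{H_2}x_{H_1}$ and $x_{H_3}x_{H_1}$, as many as there are chambers. The cycle $\rho(x_{H_2}x_{H_1})$ is the difference of the flags through $H_2$ and $H_1$, tensored with an orientation of the plane.
\end{example}

\section{Eulerian representations for coincidental reflection groups}\label{sec:coin}

From now on $\A=\A(W)$ is a reflection arrangement.

\subsection{Faces acting on Heaviside functions}
The first result holds for every $W$. Note that each $\lambda_X$ takes the value $0$ or $1$ on an idempotent.

\begin{prop}\label{prop:bridge}
If $a\in\R\F$ is a $W$-invariant idempotent, then as $W$-representations
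\[\R W\varphi(a)=a\,\R\ch\ \cong\bigoplus_{X:\ \lambda_X(a)=1}\VG_X.\]
\end{prop}
\begin{proof}
The space $P$ is dual to $\R\ch$, and the transpose of a face $F$ is the ring homomorphism $(F^*h)(C)=h(FC)$. By the definition of the Tits product, $F^*\omega_\alpha=\omega_\alpha$ if $F\subseteq H_\alpha$, and otherwise $F^*\omega_\alpha$ is constant. Let $h=\omega_{\alpha_1}\cdots\omega_{\alpha_k}$ and $X=\bigcap_iH_{\alpha_i}$. Then $F^*h=h$ if $F\subseteq X$, and otherwise $F^*h\in P_{k-1}$. Hence
\[a^*h\equiv\lambda_X(a)\,h\pmod{P_{k-1}}.\]
So $a^*$ preserves the filtration, and under $P_k/P_{k-1}\cong\VG^k$ it acts on $\VG_X$ as the scalar $\lambda_X(a)$.

Since $a^*$ is idempotent, $a^*P_k\cap P_{k-1}=a^*P_{k-1}$. Thus $a^*P_k/a^*P_{k-1}$ is isomorphic to the image of $a^*$ on $\VG^k$. By Maschke's theorem and \eqref{eq:flats}, $a^*P$ is isomorphic to the sum of the $\VG_X$ with $\lambda_X(a)=1$. Finally, $a^*P$ is dual to $a\,\R\ch$, and real representations of a finite group are self-dual.
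\end{proof}

\subsection{The Eulerian subalgebra}
Let $W$ be coincidental. Call two arrangements \emph{isomorphic} if some bijection between their sets of normals matches the sign vectors of their faces. Such a bijection preserves Tits products and the lattice of flats, and hence dimensions.

\begin{lemma}\label{lem:restrict}
For $0\le j\le r$ there is a reflection group $W_j$ with exponents $e_1,\dots,e_j$ such that $\A^X\cong\A(W_j)$ for every flat $X$ of dimension $j$.
\end{lemma}
\begin{proof}
This is clear for $j\le1$ and for $j=r$, which settles $I_2(m)$. A flat of $\A(S_n)$ is given by making the coordinates equal within each of $j+1$ blocks. Taking the common values as new coordinates identifies $\A^X$ with $\A(S_{j+1})$. A flat of $\A(B_n)$ is given by setting some coordinates to zero and making the rest equal, up to prescribed signs, within each of $j$ blocks. In the same way $\A^X\cong\A(B_j)$.

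It remains to treat the planes for $H_3$. Each mirror of the icosahedron contains six rotation axes, two of each of the orders $2$, $3$ and $5$. Any two arrangements of six lines in a plane are isomorphic, as one sees by matching their normals in cyclic order. So we may take $W_2=I_2(6)$, whose exponents are $1,5$.
\end{proof}

Let $\tE\subseteq\R\F$ be the span of $f_0=1,f_1,\dots,f_r$. The number $\lambda_X(f_i)$ counts the $i$-dimensional faces of $\A^X$. By Lemma~\ref{lem:restrict}, the restriction of $\lambda_X$ to $\tE$ therefore depends only on $j=\dim X$, and we call it $\lambda_j$.

\begin{prop}\label{prop:algebra}
The space $\tE$ is a subalgebra of $\R\F$, and $(\lambda_0,\dots,\lambda_r):\tE\to\R^{r+1}$ is an isomorphism of algebras.
\end{prop}
\begin{proof}
Let $G$ be a face whose support $X$ has dimension $j$. The coefficient of $G$ in $f_pf_q$ counts the factorizations $G=FF'$ with $\dim F=p$ and $\dim F'=q$. Both factors must lie in $X$, so the count can be made in $\A^X\cong\A(W_j)$, where $G$ is a chamber. As $W_j$ is transitive on chambers, the count depends only on $p$, $q$ and $j$. Thus $f_pf_q\in\tE$.

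Each $\lambda_j$ is an algebra homomorphism. The matrix $(\lambda_j(f_i))$ is invertible, because $\lambda_j(f_i)=0$ for $i>j$ and $\lambda_j(f_j)=|W_j|$.
\end{proof}

For $p,q\ge0$ with $p+q\le r$, put
\[b_{p,q}:=\frac{\prod_{i=1}^p(t-e_i)\,\prod_{i=1}^q(t+e_i)}{\prod_{i=1}^{p+q}(1+e_i)}.\]
By \eqref{eq:exp}, we have $b_{j,0}=\chi(\A(W_j))/|W_j|$ and $b_{\ell,r-\ell}=\beta_{W,\ell}$.

\begin{prop}\label{prop:idem}
Let $\sigma_k:=\lambda_k(f_1)$.
\begin{enumerate}
\item[(a)] Each $\fe_k$ lies in $\tE$, and $\lambda_j(\fe_k)=\delta_{jk}$. Hence the $\fe_k$ are $W$-invariant orthogonal idempotents with sum $1$.
\item[(b)] $f_1=\sum_k\sigma_k\fe_k$, and $\sigma_0<\dots<\sigma_r$.
\item[(c)] $\sum_jb_{j,0}f_j=\sum_kt^k\fe_k$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By Lemma~\ref{lem:sal}, $\fu_X\fe_Y=0$ unless $Y\supseteq X$. So the sum in the recursion \eqref{eq:rec} may be extended over all $Y$ with $\dim Y>\dim X$. Adding over the flats $X$ of dimension $k$ gives
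\[\fe_k=\frac{f_k}{|W_k|}\Big(1-\sum_{i>k}\fe_i\Big).\]
Now use descending induction on $k$. The formula shows that $\fe_k\in\tE$. The homomorphism $\lambda_j$ kills the first factor if $j<k$, kills the second if $j>k$, and sends both to $1$ if $j=k$. The remaining assertions follow from Proposition~\ref{prop:algebra}.

(b) By (a), every $a\in\tE$ equals $\sum_k\lambda_k(a)\fe_k$; take $a=f_1$. The inequalities hold because every flat is spanned by its one-dimensional faces, and so contains more of them than any flat strictly inside it.

(c) Each $j$-dimensional flat $Y$ is the support of $|W_j|$ faces, so the coefficients of these faces on the left side add up to $\chi(\A^Y)$. By \eqref{eq:mobius}, $\lambda_X$ sends the left side to $t^{\dim X}$. Now argue as in (b).
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:final}
For coincidental $W$, we have $\varphi(\fe_k)=E_k$ for all $k$, and Theorem~\ref{thm:main} holds. The spaces \textup{(4)}, \textup{(5)} and \textup{(6)} there are the same left ideal of $\R W$.
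\end{theorem}
\begin{proof}\leavevmode
\begin{itemize}
\item $(1)\cong(2)\cong(3)$. This is Theorem~\ref{thm:count}.

\item $(1)\cong(5)$. By Proposition~\ref{prop:idem}(a), $\fe_{r-k}$ is an invariant idempotent, and $\lambda_X(\fe_{r-k})=1$ exactly when $\codim X=k$. Apply Proposition~\ref{prop:bridge}.

\item $(4)=(5)$. Lemma~\ref{lem:des} and Proposition~\ref{prop:idem}(b) give $\barr=\sum_k\sigma_k\varphi(\fe_k)$ with distinct $\sigma_k$. By \eqref{eq:phi}, the $\varphi(\fe_k)$ are orthogonal idempotents with sum $1$. So right multiplication by $\barr$ is diagonalizable, and its $\sigma_k$-eigenspace is $\R W\varphi(\fe_k)$. This space is nonzero, since it is isomorphic to $\VG^{r-k}$ and $\rho$ is nonzero on independent monomials.

\item $(5)=(6)$. Because $e_i=1+(i-1)g$, for $p+q<r$ we have
\[t+e_{q+1}=(1+e_{p+q+1})+(t-e_{p+1}).\]
Multiplying by $b_{p,q}/(1+e_{p+q+1})$ gives Pascal's rule $b_{p,q+1}=b_{p,q}+b_{p+1,q}$. Iterating it, we get
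\[\beta_{W,\ell}=b_{\ell,r-\ell}=\sum_{j=\ell}^r\binom{r-\ell}{j-\ell}b_{j,0}.\]
By Lemma~\ref{lem:des}, the right side is the coefficient in $\varphi\big(\sum_jb_{j,0}f_j\big)$ of any $w$ with $\des(w)=\ell$. Proposition~\ref{prop:idem}(c) now gives $\sum_kt^kE_k=\sum_kt^k\varphi(\fe_k)$. In particular the $E_k$ are idempotents.\qedhere
\end{itemize}
\end{proof}

\begin{example}
For $W=S_3$, the map $(\lambda_0,\lambda_1,\lambda_2)$ sends $f_0$, $f_1$, $f_2$ to $(1,1,1)$, $(0,2,6)$, $(0,0,6)$. So $\barr$ has eigenvalues $0,2,6$, and
\[\fe_0=1-\tfrac12f_1+\tfrac13f_2,\qquad\fe_1=\tfrac12f_1-\tfrac12f_2,\qquad\fe_2=\tfrac16f_2.\]
Let $z$ be the sum of the four permutations with one descent, and let $w_0$ be the longest element. Then $\varphi(f_1)=2+z$ and $\varphi(f_2)=1+z+w_0$, so
\[E_0=\tfrac16(2-z+2w_0),\qquad E_1=\tfrac12(1-w_0),\qquad E_2=\tfrac16(1+z+w_0).\]
\end{example}

\section{Eulerian representations for finite Coxeter groups}\label{sec:all}

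Theorem~\ref{thm:count} and Proposition~\ref{prop:bridge} do not require $W$ to be coincidental, and they also recover the description of the flat-orbit representations in \cite[Sec.~5]{Bra}. This section is not needed for Theorem~\ref{thm:main}.

For each flat $X$, let $\fu_X$ now be any combination of faces with support $X$ whose coefficients sum to $1$, chosen so that $w\fu_X=\fu_{wX}$. Saliola \cite{Sal} proved that the elements $\fe_X$ given by \eqref{eq:rec} are orthogonal idempotents. Put $\fe_{[X]}:=\sum_{Y\in[X]}\fe_Y$.

\begin{cor}
For any finite real reflection group $W$ and any flat $X$,
\[\R W\varphi(\fe_{[X]})\cong\bigoplus_{Y\in[X]}\VG_Y\cong\WH_{[X]}.\]
In particular, the representations \textup{(1)}, \textup{(2)}, \textup{(3)} and \textup{(5)} of Theorem~\ref{thm:main} are isomorphic for every $W$.
\end{cor}
\begin{proof}
The value $\lambda_Y(\fu_X)$ is $1$ if $Y\supseteq X$ and $0$ otherwise. Induction on $\codim X$ in \eqref{eq:rec} then gives $\lambda_Y(\fe_X)=\delta_{XY}$. Apply Proposition~\ref{prop:bridge} and \eqref{eq:flats}. For the last statement, sum over the orbits of a given dimension and use Theorem~\ref{thm:count}.
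\end{proof}

\section{Future directions}\label{sec:future}

The list of coincidental groups enters the proof only through Lemma~\ref{lem:restrict}.

\begin{question}
Can Lemma~\ref{lem:restrict} be deduced from the condition $e_i=1+(i-1)g$ without the classification? This would make the proof of Theorem~\ref{thm:main} case-free.
\end{question}

\begin{thebibliography}{99}

\bibitem{AM} M. Aguiar and S. Mahajan, \emph{Topics in hyperplane arrangements}, Math. Surveys Monogr. 226, Amer. Math. Soc., 2017.

\bibitem{Bid} T. P. Bidigare, \emph{Hyperplane arrangement face algebras and their associated Markov chains}, Ph.D. thesis, University of Michigan, 1997.

\bibitem{BHR} P. Bidigare, P. Hanlon and D. Rockmore, A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements, \emph{Duke Math. J.} 99 (1999).

\bibitem{Bjo} A. Bj\"orner, The homology and shellability of matroids and geometric lattices, in \emph{Matroid applications}, Cambridge Univ. Press, 1992.

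\bibitem{Bra} S. Brauner, Eulerian representations for real reflection groups, arXiv:2005.05953.

\bibitem{Bro} K. S. Brown, Semigroups, rings, and Markov chains, \emph{J. Theoret. Probab.} 13 (2000).

\bibitem{BD} K. S. Brown and P. Diaconis, Random walks and hyperplane arrangements, \emph{Ann. Probab.} 26 (1998).

\bibitem{Coh} F. R. Cohen, The homology of $\mathcal{C}_{n+1}$-spaces, $n\ge0$, in \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{CS} P. Commins and B. Steinberg, Left regular bands with symmetry, arXiv:2512.07070.

\bibitem{Cor} R. Cordovil, A commutative algebra for oriented matroids, \emph{Discrete Comput. Geom.} 27 (2002).

\bibitem{dLS} M. de Longueville and C. A. Schultz, The cohomology rings of complements of subspace arrangements, \emph{Math. Ann.} 319 (2001).

\bibitem{Den} G. Denham, Eigenvectors for a random walk on a hyperplane arrangement, arXiv:1010.0232.

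\bibitem{DPW} G. Dorpalen-Barry, N. Proudfoot and J. Wang, Equivariant cohomology and conditional oriented matroids, arXiv:2208.04855.

\bibitem{Ful} J. Fulman, Descent algebras, hyperplane arrangements, and shuffling cards, arXiv:math/9801089.

\bibitem{Han} P. Hanlon, The action of $S_n$ on the components of the Hodge decomposition of Hochschild homology, \emph{Michigan Math. J.} 37 (1990).

\bibitem{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.

\bibitem{Mah} S. Mahajan, Shuffles on Coxeter groups, arXiv:math/0108094.

\bibitem{Mos} D. Moseley, Equivariant cohomology and the Varchenko--Gelfand filtration, \emph{J. Algebra} 472 (2017).

\bibitem{OS} P. Orlik and L. Solomon, Combinatorics and topology of complements of hyperplanes, \emph{Invent. Math.} 56 (1980).

\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

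\bibitem{RSW} V. Reiner, F. Saliola and V. Welker, Spectra of symmetrized shuffling operators, \emph{Mem. Amer. Math. Soc.} 228 (2014), no. 1072.

\bibitem{Sal} F. V. Saliola, The face semigroup algebra of a hyperplane arrangement, \emph{Canad. J. Math.} 61 (2009).

\bibitem{SV} V. V. Schechtman and A. N. Varchenko, Arrangements of hyperplanes and Lie algebra homology, \emph{Invent. Math.} 106 (1991).

\bibitem{Sin} D. Sinha, The homology of the little disks operad, arXiv:math/0610236.

\bibitem{SW} S. Sundaram and V. Welker, Group actions on arrangements of linear subspaces and applications to configuration spaces, \emph{Trans. Amer. Math. Soc.} 349 (1997).

\bibitem{VG} A. N. Varchenko and I. M. Gelfand, Heaviside functions of a configuration of hyperplanes, \emph{Funct. Anal. Appl.} 21 (1987).

\end{thebibliography}
\end{document}
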